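\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sr}{S_{\mathrm r}}
\newcommand{\Sa}{S_{\mathrm a}}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathsf T}
\newcommand{\MM}{\mathsf M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{Uniqueness of the Transition to Chaos in the Hopf Normal Form with Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the top Lyapunov exponent of the Hopf normal form with additive white noise changes sign exactly once as the shear increases, for all values of the other parameters. Beyond the critical shear the exponent is strictly increasing. The critical shear depends analytically on the parameters and satisfies an explicit lower bound. The proof writes the exponent in terms of a Dirichlet energy of the Fourier coefficients of the stationary projective density and compares two exact formulas for its derivative.
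\end{abstract}

\section{Introduction}

The sign of the top Lyapunov exponent decides whether nearby trajectories of a random dynamical system synchronize or separate. In dissipative systems this sign is usually known only in asymptotic regimes, or at parameters where a computer-assisted proof has been carried out. The boundary between the two kinds of behaviour is rarely understood.

One mechanism that produces such a boundary is shear-induced chaos \cite{LY,WY}, in which forcing and an amplitude-dependent frequency together stretch and fold the phase space. Its standard stochastic model is the Hopf normal form with additive noise. In complex notation it reads
\begin{equation}\label{sde}
\dd Z=\big[(\alpha+i\beta)Z-(a+ib)|Z|^2Z\big]\dd t+\sigma\,\dd W,
\end{equation}
where $\alpha,\beta,b\in\R$, $a,\sigma>0$, and $W$ is a standard planar Brownian motion. The parameter $b$ is the shear. We denote the top Lyapunov exponent by $\lambda(\alpha,\beta,a,b,\sigma)$. Its sign depends only on $|b|/a$ and on
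\[
\mu:=\frac{\alpha}{\sigma\sqrt a}.
\]

DeVille \emph{et al} \cite{DNR} and Doan \emph{et al} \cite{DELR} proved that $\lambda<0$ for small shear. Positive exponents were first established by Chemnitz and Engel \cite{CE}, who showed for $\alpha>0$ that
\begin{equation}\label{eq:CE}
\lim_{\epsilon\to0}\lambda(\alpha,\beta,a,\epsilon^{-1}b,\epsilon\sigma)=2\alpha\,\Psi\Big(\frac{b^2\sigma^2}{2\alpha^2a}\Big).
\end{equation}
Here $\Psi$ is an explicit function which changes sign once, from negative to positive, at $C_0\approx3.54$ \cite{ELR,Bax}. Baxendale \cite{Bax} then proved that $\lambda$ grows like $b^{2/3}$ as $b\to\infty$. He also showed \cite[Corollary 3.2]{Bax} that, for an absolute constant $C$,
\begin{equation}\label{eq:Bax}
\lambda>0\quad\text{whenever}\quad |b|/a\ge C(1+\mu_++\mu_-^2),
\end{equation}
and that $\lambda<0$ whenever $|b|/a$ is below an unspecified absolute constant. For $\alpha=a=4$ and $\sigma=\sqrt2$, Breden \emph{et al} \cite{BCLR} gave a computer-assisted proof that $\lambda<0$ for $b\in[0,21.5322]$ and $\lambda>0$ for $b\in[21.5381,30]$. These results show that a transition takes place. They do not exclude further transitions, for any value of $\mu$.

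\subsection{Main result}

We prove that the transition is unique and transversal throughout the parameter space. Let
\begin{equation}\label{eq:D}
D(\mu):=\mu+2h(\mu),\qquad h(\mu):=\frac{e^{-\mu^2/2}}{\int_{-\infty}^\mu e^{-t^2/2}\,\dd t}.
\end{equation}

\begin{maintheorem}\label{thm}
There is a real analytic function $b_c:\R\to(0,\infty)$ such that, for all $\alpha,\beta,b\in\R$ and $a,\sigma>0$,
\[
\lambda(\alpha,\beta,a,b,\sigma)\ \begin{cases}<0&\text{if }|b|<a\,b_c(\mu),\\=0&\text{if }|b|=a\,b_c(\mu),\\>0&\text{if }|b|>a\,b_c(\mu).\end{cases}
\]
Moreover, $\partial_b\lambda>0$ for all $b\ge a\,b_c(\mu)$, and
\begin{equation}\label{eq:lower}
\sqrt{1+b_c(\mu)^2}>2D(\mu)>\max\{3,2\mu\}.
\end{equation}
\end{maintheorem}

Thus the stable and the chaotic region are separated by a single analytic curve. The sign information in \eqref{eq:CE} now describes one end of this curve: $b_c(\mu)/\mu\to\sqrt{2C_0}$ as $\mu\to\infty$. By \eqref{eq:lower}, we have $\lambda<0$ if
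\[
|b|\le2\sqrt2\,a,\qquad\text{or if}\qquad \alpha>0\ \text{ and }\ (a^2+b^2)\sigma^2\le4\alpha^2a .
\]
The second condition requires no smallness of the noise, and by \eqref{eq:CE} its constant $4$ cannot be raised above $2C_0\approx7.09$. Monotonicity cannot hold for all $b\geq0$, since for $\alpha>0$, bounded $b$ and small noise one has $\lambda=-(a^2+b^2)\sigma^2/(2\alpha a)+O(\sigma^4)$ \cite{Bax}.

Known results translate Theorem~\ref{thm} into dynamical terms. For $|b|<a\,b_c(\mu)$ the random attractor is a single point \cite{DELR}. By the theorem of Lian and Zhang \cite{LZ}, an SRB measure exists if and only if $|b|>a\,b_c(\mu)$, and it is then unique.

\subsection{Structure of the paper}

Section~\ref{sec:2} contains the exact identities. In Section~\ref{sec:cart} we write the projective process in Cartesian coordinates and obtain a first upper bound on $\lambda$. Section~\ref{sec:energy} expresses $\lambda$ through an energy of Fourier coefficients, and Section~\ref{sec:der} derives two formulas for $\partial_b\lambda$.

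Theorem~\ref{thm} is proved in Section~\ref{sec:3}. After constructing test sequences in Sections~\ref{sec:par} and~\ref{sec:test}, we show in Section~\ref{sec:neg} that $\lambda<0$ up to an explicit shear. Section~\ref{sec:mon} shows that, for larger shear, $\lambda\ge0$ implies $\partial_b\lambda>0$. The numerical constants come from finitely many explicit expressions, which are collected in Appendix~\ref{app} and can be checked with a pocket calculator.

\subsection{Further relations to other work and outlook}

Describing a projective density by a one-sided transform, and the exponent as the real part of a complex quantity, is classical for one-dimensional disordered systems; see Comtet \emph{et al} \cite{CLTT}. There one solves a scalar equation explicitly. Here the equation is coupled to the radial process and we estimate its solution instead. Our energy identity is a quadratic relative of the Fisher information formula of Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}. The bound \eqref{eq:var} is of the kind used for effective diffusivities \cite{FP}, and Proposition~\ref{prop:small} is an instance of the adjoint method \cite{APW}.

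We do not obtain a formula for $b_c$. It also remains open whether $b_c$ has only one local minimum, which would determine the number of transitions as $\alpha$ varies at fixed shear.

\section{The projective process and its Fourier coefficients}\label{sec:2}

The exponent does not depend on $\beta$ and is even in $b$. Rescaling space and time gives $\lambda(\alpha,\beta,a,b,\sigma)=\sigma\sqrt a\,\lambda(\mu,0,1,b/a,1)$; see \cite{Bax}. From now on we take $a=\sigma=1$, $\alpha=\mu$, $\beta=0$, $b\ge0$, and we put
\[
m:=\sqrt{1+b^2},\qquad v:=m-b.
\]
The stationary law of $p:=|Z|^2$ has density proportional to $e^{-(p-\mu)^2/2}$ on $(0,\infty)$. We write $\av{\,\cdot\,}$ for the average with respect to this law. Then $\av p=\mu+h(\mu)$, so that $D=D(\mu)=2\av p-\mu$.

\subsection{Cartesian coordinates and a first bound}\label{sec:cart}

The variational process solves $\dot Y=\mu Y-(1+ib)(2pY+Z^2\bar Y)$. Define
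\[
U=U_1+iU_2:=\frac{1+ib}{m}\,\frac{Z\bar Y}{|Y|},\qquad R:=-\re\big((1-ib)U^2\big)=m^2U_2^2-(U_1+bU_2)^2 .
\]
Then $|U|^2=p$ and $\dot Y/Y=\mu-2(1+ib)p-(1-ib)U^2$. Hence $\frac{\dd}{\dd t}\log|Y|=\mu-2p+R$ and
\begin{equation}\label{eq:U}
\dd U=U\big[\mu-p+ibp+i\im\big((1-ib)U^2\big)\big]\dd t+\dd\tilde W,
\end{equation}
where $\tilde W$ is a planar Brownian motion by L\'evy's criterion. This diffusion is elliptic, and it is positive recurrent because $|U|=|Z|$. It therefore has a unique stationary law, which has a smooth density. Let $\E$ denote the expectation under this law. The ergodic theorem gives the Furstenberg--Khasminskii formula
\begin{equation}\label{eq:FK}
\lambda=\gamma-D,\qquad\gamma:=\E R .
\end{equation}
Note that $D$ does not depend on $b$.

\begin{proposition}\label{prop:small}
We have $\gamma\le\max\{\mu,\,0.77\,m\}$.
\end{proposition}
\begin{proof}
The imaginary part of \eqref{eq:U} is $\dd U_2=U_2(\mu-R)\,\dd t+\dd\tilde W_2$. By Appendix~\ref{app}, there is $z_0\in(0,0.77)$ such that $\varrho(t):=\exp(z_0t^2-t^4/2)$ satisfies $\int_0^\infty(z_0-t^2)\varrho\,\dd t=0$. Consider the odd function
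\[
F(\xi):=\frac2{\varrho(\xi)}\int_0^\xi(z_0-t^2)\varrho(t)\,\dd t .
\]
For $\xi>0$ it is positive, and
\[
\varrho(\xi)F(\xi)=-\int_\xi^\infty\frac{\varrho'(t)}t\,\dd t=\frac{\varrho(\xi)}\xi-\int_\xi^\infty\frac{\varrho(t)}{t^2}\,\dd t<\frac{\varrho(\xi)}\xi .
\]
Thus $\chi:=1-\xi F$ takes values in $(0,1]$. Also $F$ is bounded and $F'=2(z_0-\xi^2)\chi$. We apply It\^o's formula to a primitive of $F$, evaluated at $\xi=\sqrt m\,U_2$. Stationarity and $R\le m\xi^2$ give
\[
0=\E\big[\chi\,(mz_0-m\xi^2)+(1-\chi)(\mu-R)\big]\le\E\big[\chi\,mz_0+(1-\chi)\mu\big]-\gamma.\qedhere
\]
\end{proof}

\subsection{An energy identity}\label{sec:energy}

Define the angle $\psi$ by $(1-ib)U^2=-imp\,e^{-i\psi}$. Then $R=mp\sin\psi$, and $(p,\psi)$ has the generator
\begin{equation}\label{eq:gen}
2p\,\partial_p^2+2\big(1+p(\mu-p)\big)\partial_p+\frac2p\,\partial_\psi^2+2p(m\cos\psi-b)\,\partial_\psi .
\end{equation}
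We study the conditional Fourier coefficients
\[
d_n(p)=x_n(p)-iy_n(p):=\E\big[e^{-in\psi}\mid p\big],\qquad n\ge0,
\]
where $x_n,y_n$ are real. They satisfy $d_0=1$, $|d_n|\le1$ and
\begin{equation}\label{eq:y1}
\gamma=m\av{py_1}.
\end{equation}
Since the density of $U$ is smooth, each $d_n$ is smooth on $[0,\infty)$, and $d_n(0)=0$ for $n\ge1$.

For sequences $f=(f_n)_{n\ge0}$ and $g=(g_n)_{n\geq0}$ of functions of $p$ we introduce the symmetric bilinear forms
\begin{gather*}
\Sr(f,g):=\sum_{n\ge1}\frac2n\av{pf_n'g_n'},\qquad \Sa(f,g):=\sum_{n\ge1}2n\av{f_ng_n/p},\qquad S:=\Sr+\Sa,\\
T(f,g):=b\av{pf_0g_0}+2b\sum_{n\ge1}\av{pf_ng_n}-m\sum_{n\ge0}\av{p(f_ng_{n+1}+f_{n+1}g_n)} .
\end{gather*}
They involve no complex conjugation, and we abbreviate $S(f):=S(f,f)$. If $f_0=0$, then
\[
T(f,g)=\sum_{n\ge1}\av{pf_n(\TT g)_n},\qquad(\TT g)_n:=2bg_n-m(g_{n-1}+g_{n+1}).
\]
Let $\HH$ be the Hilbert space of real sequences with $f_0=0$ and $S(f)<\infty$, and let $\HH_{\mathbb C}$ be its complexification. Cutting off at $0$ and at $\infty$ shows that finite sequences of functions in $C_c^\infty(0,\infty)$ are dense in $\HH$. For $f\in\HH$ put
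\[
K(f):=\sum_{n\ge1}\av{pf_n^2},\qquad H(f):=\sum_{n\ge1}\frac{\av{pf_n^2}}n,\qquad L(f):=\sum_{n\ge0}\av{p(f_{n+1}-f_n)^2}.
\]

\begin{lemma}\label{lem:ineq}
If $u$ and $w$ are entries of elements of $\HH$, then
\begin{equation}\label{eq:ibp}
\av{p|uw|}\le\mu_+\av{|uw|}+\av{|uw'|}+\av{|u'w|}.
\end{equation}
On $\HH$ we have
\begin{equation}\label{eq:KH}
K\le\sqrt{\Sa}\,\big(\mu_+\sqrt{H/2}+\sqrt{\Sr}\big),\qquad H^2\le KL .
\end{equation}
In particular $K\le(1+\mu_+^2/2)S$, so $T$ is bounded on $\HH$.
\end{lemma}
\begin{proof}
By density we may assume compact supports. Integration by parts gives $\av{(p-\mu)|uw|}=\av{|uw|'}$, which implies \eqref{eq:ibp}. Taking $u=w=f_n$, summing and applying the Cauchy--Schwarz inequality gives the first bound in \eqref{eq:KH}. Together with $H\le K$, it gives the last assertion. For the second bound put
\[
w_n^\pm:=\sqrt{\tfrac{n+1}n}\,f_n\pm\sqrt{\tfrac n{n+1}}\,f_{n+1},\qquad n\ge1.
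\]
Then $\sum\av{pw_n^+w_n^-}=2H$, $\sum\av{p(w_n^-)^2}=L$ and $\sum\av{p(w_n^+)^2}\le4K$.
\end{proof}

We write $\delta:=(1,0,0,\dots)$, $\delta':=(0,1,0,\dots)$ and
\[
|f|_*^2:=\sum_{n\ge1}\frac{f_n^2}n,\qquad\RR(g):=\tfrac12\av{p^3|\TT g|_*^2}.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:TR}
|T(f,g)|\le\sqrt{\Sa(f)\RR(g)},\qquad f\in\HH .
\end{equation}

\begin{proposition}\label{prop:energy}
The following hold.
\begin{enumerate}
\item[i)] We have $d-\delta\in\HH_{\mathbb C}$. For $f\in\HH$, and also for $f=\delta'$, we have $S(d,f)=iT(d,f)$, that is,
\begin{equation}\label{eq:xy}
S(x,f)=T(y,f),\qquad S(y,f)=-T(x,f).
\end{equation}
\item[ii)] If $g_0$ is constant and $g-g_0\delta\in\HH+\R\delta'$, then
\begin{equation}\label{eq:test}
g_0\gamma=S(x,g)-T(y,g).
\end{equation}
\item[iii)] We have $\gamma=S(x)+S(y)$, and
\begin{equation}\label{eq:var}
\gamma\le S(g)+\RR(g)\qquad\text{for all }g\in\delta+\HH .
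\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
i): Apply \eqref{eq:gen} to $u(p)e^{-in\psi}$, with $u\in C_c^\infty(0,\infty)$ and $n\geq1$, and take expectations. This gives
\begin{equation}\label{eq:weak}
\frac2n\av{pd_n'u'}+2n\av{d_nu/p}=i\av{pu(\TT d)_n}.
\end{equation}
We first take $u$ to be $\bar d_n$ times the square of a cutoff function. Since $d$ is bounded and $d_n$ is smooth with $d_n(0)=0$, this shows that
\[
\mathcal E_n:=\tfrac2n\av{p|d_n'|^2}+2n\av{|d_n|^2/p}<\infty.
\]
We may then take $u=\bar d_n$. The real parts telescope, and
\[
\sum_{n=1}^N\mathcal E_n=m\im\av{p(\bar d_1+\bar d_Nd_{N+1})}\le2m\av p .
\]
So $d-\delta\in\HH_{\mathbb C}$, and \eqref{eq:xy} holds on $\HH$ by density. Since $d_1=O(p)$ and $d_1'=O(1)$ at $0$, a cutoff also extends \eqref{eq:weak} to $n=1$, $u=1$.

ii): Insert $f=g-g_0\delta$ in \eqref{eq:xy} and use $T(y,\delta)=-\gamma$, which is \eqref{eq:y1}.

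iii): Take $g=x$ in \eqref{eq:test} and use $T(x,y)=-S(y)$. For general $g$, equations \eqref{eq:test} and \eqref{eq:TR} give
\[
\gamma\le\sqrt{S(x)S(g)}+\sqrt{S(y)\RR(g)}\le\sqrt{\gamma}\,\sqrt{S(g)+\RR(g)}.\qedhere
\]
\end{proof}

\subsection{Two formulas for the derivative}\label{sec:der}

Define
\[
C(f,g):=\sum_{n\ge0}\av{p(f_n+f_{n+1})(g_n+g_{n+1})},\qquad\Pi(f):=\sum_{n\ge0}(2n+1)\av{f_nf_{n+1}/p}.
\]

\begin{proposition}\label{prop:der}
The function $\gamma$ is real analytic in $(\mu,b)$, and
\begin{equation}\label{eq:der}
\frac m2\,\partial_b\gamma=S(y)-v\,C(x,y)=\Pi(x)-\Pi(y).
\end{equation}
\end{proposition}
\begin{proof}
The form $S-iT$ is bounded on $\HH_{\mathbb C}$ and satisfies $\re(S-iT)(f,\bar f)=S(f,\bar f)$. By the Lax--Milgram theorem, $d-\delta$ is the unique solution of
\[
(S-iT)(d-\delta,f)=-im\av{pf_1},\qquad f\in\HH_{\mathbb C}.
\]
By the bound on $K$ in Lemma~\ref{lem:ineq}, multiplication by $e^{\mu p/2}$ maps $\HH$ isomorphically onto the corresponding space for $\mu=0$. On this fixed space both the form and the functional $\av{pf_1}$ are analytic in $(\mu,b)$. Hence so are the solution and $\gamma$.

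Let $\Omega:=(S-iT)(d,d)=-iT(d,\delta)$, so that $\re\Omega=\gamma$. We have $m\,\partial_bT=T+vC$. Since $\partial_bd\in\HH_{\mathbb C}$, the terms containing $\partial_bd$ drop out when we differentiate $\Omega$, and
\[
m\,\partial_b\Omega=-i(T+vC)(d,d).
\]
The real part of the right-hand side is $-2(T+vC)(x,y)=2S(y)-2vC(x,y)$. This is the first formula.

For the second we use a multiplier of Pohozaev type. Take $u=n(d_{n+1}-d_{n-1})$ in \eqref{eq:weak} and sum by parts over $1\le n\le N$. The terms with derivatives telescope. All boundary terms at $N$ are $O\big(N(\mathcal E_N+\mathcal E_{N+1})\big)$, so they vanish along a subsequence because $\sum\mathcal E_n<\infty$. We obtain
\[
-2\Pi(d)=i\Big\langle p\Big(m+2m\sum_{n\ge1}d_n^2-2b\sum_{n\ge0}d_nd_{n+1}\Big)\Big\rangle=i(T+vC)(d,d).
\]
Thus $m\,\partial_b\Omega=2\Pi(d)$, and we take real parts.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:3}

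The main task is to exclude that $\gamma\ge D$ and $\partial_b\gamma\le0$ hold together. In that case the first formula in \eqref{eq:der} would force $y$ to be small, while the second would limit the energy of the local averages of $x$. For a slowly varying sequence $g$, the right-hand side of \eqref{eq:test} would then be too small.

\subsection{Parameters and moments}\label{sec:par}

We use the parameters
\[
\rho:=\frac{\mu_+}D,\qquad\tau:=\frac1D,\qquad\epsilon:=\frac Dm,\qquad\kappa:=\sqrt{\frac{2v}m},\qquad\zeta:=\kappa^2D^2,\qquad\omega:=2vm .
\]
They are related by
\begin{equation}\label{eq:omega}
\omega=m^2\kappa^2=\frac{2m}{m+b}=\frac1{1-\zeta\tau^2/4},\qquad\zeta=\omega\epsilon^2 .
\end{equation}
Large shear corresponds to small $\zeta$. In Appendix~\ref{app} we check that $D>3/2$ and $D\ge0.7(1+\mu_+)$. Consequently
\begin{equation}\label{eq:polygon}
0\le\rho<1,\qquad0<\tau<\tfrac23,\qquad\rho+\tau\le1.43 .
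\end{equation}

\begin{lemma}\label{lem:mom}
The normalized moments $M_j:=\av{p^j}/D^j$ have the following upper bounds.
\[
\begin{array}{l|ccccc}
&M_1&M_2&M_3&M_4&M_5\\\hline
\text{Case I: }\tau\le0.55&1&1.185&1.79&2.87&5.04\\
\text{Case II: }\tau>0.55&0.94&1.13&1.83&3.12&6
\end{array}
\]
\end{lemma}
\begin{proof}
We have $M_1\le(1+\rho)/2$, and integration by parts gives $M_{j+1}\le\rho M_j+j\tau^2M_{j-1}$ for $j\ge1$. In particular $M_2\le\rho(1+\rho)/2+\tau^2$. This function is convex and increasing in $(\rho,\tau)$. By \eqref{eq:polygon}, it suffices to evaluate it at $(1,0.43)$ and $(0.88,0.55)$ in Case I, and at $(0.88,0.55)$ and $(0.764,2/3)$ in Case II. The higher moments follow from the recursion, with $\rho\le1$, $\tau\le0.55$ in Case I and $\rho\le0.88$, $\tau\le2/3$ in Case II.
\end{proof}

\subsection{Test sequences}\label{sec:test}

The index $k$ always runs over the half-integers $\frac12,\frac32,\dots$. We write
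\[
\bar f_k:=\tfrac12(f_{k-1/2}+f_{k+1/2}),\qquad(\MM f)_n:=\tfrac14(f_{n-1}+2f_n+f_{n+1}).
\]
All sequences are real from here on, so the bar has only this meaning. If $f_0=0$, then Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_kk\bar f_k^2\le\sum_nnf_n^2,\qquad\sum_k\frac{\bar f_k^2}k\le|f|_*^2,\qquad|\MM f|_*\le|f|_* .
\end{equation}
For the last two bounds, note that $\bar f_k/k$ and $(\MM f)_n/n$ are convex combinations of the numbers $f_j/j$.

We turn functions into sequences by a Bessel transform, which causes no discretization error in our estimates. For $E\in C_c[0,\infty)$ let
\[
(\JJ E)_0:=E(0),\qquad(\JJ E)_n:=2n\int_0^\infty E(s)J_{2n}(2s)\,\frac{\dd s}s\quad(n\ge1).
\]
Let $\|\cdot\|$ be the norm of $L^2((0,\infty),\dd s/s)$.

\begin{lemma}\label{lem:bessel}
We have $|\JJ E|_*\le\|E\|$. For $E\in C^2_c[0,\infty)$ put
\[
e:=\JJ E,\qquad\hat e:=\JJ(-\tfrac12sE'),\qquad\phi_{n+1/2}:=\tfrac12\big[(n+1)e_n+ne_{n+1}\big].
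\]
Then the following hold.
\begin{enumerate}
\item[i)] $e_{n-1}-2e_n+e_{n+1}=(\JJ E'')_n$ for $n\ge1$.
\item[ii)] $\sum_nne_n^2+|\hat e|_*^2\le\|sE\|^2$.
\item[iii)] $\sum_{k\ge3/2}\phi_k^2/k+2|\MM\hat e|_*^2\le1.01\,\|sE\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $\sqrt{2j}\,J_j(2s)$, where $j\ge1$ runs over the integers of one parity, are orthonormal in $L^2(\dd s/s)$ \cite[\S13.41]{Wat}. Bessel's inequality gives the first claim.

i): The kernel $\mathcal K_n(s):=2nJ_{2n}(2s)/s=J_{2n-1}(2s)+J_{2n+1}(2s)$ satisfies $\mathcal K_n''=\mathcal K_{n-1}-2\mathcal K_n+\mathcal K_{n+1}$, with $\mathcal K_0=0$. Moreover $\mathcal K_n(0)=0$, $\mathcal K_1'(0)=1$ and $\mathcal K_n'(0)=0$ for $n\ge2$. Integrate by parts twice.

ii): Put $a_k:=2\int_0^\infty E(s)J_{2k}(2s)\,\dd s$ and $z_n:=a_{n-1/2}-a_{n+1/2}$. The formula for $\mathcal K_n$ and the relation $2J_j'=J_{j-1}-J_{j+1}$ give $e_n=\frac12(a_{n-1/2}+a_{n+1/2})$ and $\hat e_n=\frac n2z_n$ for $n\ge1$. By Bessel's inequality,
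\begin{equation}\label{eq:ak}
\sum_nne_n^2+|\hat e|_*^2=\sum_nn\big(e_n^2+\tfrac14z_n^2\big)=\sum_kka_k^2\le\|sE\|^2 .
\end{equation}

iii): For $k\ge3/2$ we have $e_{k-1/2}-e_{k+1/2}=\bar z_k=\frac12(a_{k-1}-a_{k+1})$. Expanding the squares gives
\[
\sum_{k\ge3/2}\frac{\phi_k^2}k=\sum_nne_n^2-\frac14\sum_{k\ge3/2}\Big(k-\frac1{4k}\Big)\bar z_k^2 .
\]
Next, $(\MM\hat e)_n=\frac14[(n-1)\bar z_{n-1/2}+(n+1)\bar z_{n+1/2}]$, so Jensen's inequality gives $|\MM\hat e|_*^2\le\frac14\sum_{k\ge3/2}k\bar z_k^2$. The left-hand side of iii) is therefore at most
\[
\sum_nne_n^2+\frac14\Big(\frac53\bar z_{3/2}^2+\sum_{k\ge5/2}k\bar z_k^2\Big)+\frac1{100}\sum_{k\ge5/2}k\bar z_k^2 .
\]
The bracket is at most $\sum nz_n^2$, because $\frac53\bar z_{3/2}^2\le z_1^2+\frac34z_2^2$ and $\bar z_k^2\le\frac12(z_{k-1/2}^2+z_{k+1/2}^2)$. The last sum is at most $\sum ka_k^2$, because $\bar z_k^2\le\frac12(a_{k-1}^2+a_{k+1}^2)$. Now apply \eqref{eq:ak}.
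\end{proof}

We use the profiles
\[
G_0(t):=(1-t)_+^3\big(1+\tfrac43t+t^2\big),\qquad G_1(t):=\tfrac16\,t(1-t)_+^3 .
\]
For a constant $c>0$ and each $p>0$ set
\[
\nu:=\frac{cp}D,\qquad N:=\frac{\sqrt\nu}\kappa,\qquad E_p(s):=G_0(s/N)+\nu G_1(s/N).
\]
From now on, $e$, $\hat e$ and $\phi$ are the $p$-dependent sequences associated with $E_p$. Note that $e_0=1$. Define
\begin{align*}
A_c&:=0.0343+0.002\,cM_1+0.00004\,c^2M_2,\\
B_c&:=6.667M_1+1.318\,cM_2+0.157\,c^2M_3+0.0125\,c^3M_4+0.0005\,c^4M_5,\\
P_c&:=2c\tau^2(0.0136+0.001c).
\end{align*}

\begin{lemma}\label{lem:test}
Let $S^*:=\sum_{k\ge3/2}\av{\phi_k^2/p}/k+\Sr(\MM e)$. Then
\[
\frac{S(e)}D\le\frac{2cA_c}\zeta+P_c,\qquad\frac{S^*}D\le\frac{1.01\,cA_c}\zeta+P_c,\qquad\frac{\RR(e)}D\le\frac{\omega\zeta B_c}{2c^2}.
\]
\end{lemma}
\begin{proof}
Let $G:=G_0+\nu G_1$. The integrals in Appendix~\ref{app} give
\begin{align}
\|tG\|^2&\le0.0343+0.002\nu+0.00004\nu^2,\label{eq:i1}\\
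\|G''+\nu G\|^2&\le6.667+1.318\nu+0.157\nu^2+0.0125\nu^3+0.0005\nu^4,\label{eq:i2}\\
\Xi:=\nu\|G_1\|\big(\|tG'\|+\nu\|G_1\|\big)&\le\nu(0.0136+0.001\nu).\label{eq:i3}
\end{align}
We have $p\,\partial_pe=\hat e+\nu\JJ\big(G_1(\cdot/N)\big)$. The two summands have $|\cdot|_*$-norms at most $\frac12\|tG'\|$ and $\nu\|G_1\|$. With \eqref{eq:jensen}, it follows that
\[
|p\,\partial_pe|_*^2\le|\hat e|_*^2+\Xi,\qquad|p\,\partial_p\MM e|_*^2\le|\MM\hat e|_*^2+\Xi .
\]
Since $\Sr(f)=2\av{|p\,\partial_pf|_*^2/p}$, parts ii) and iii) of Lemma~\ref{lem:bessel} yield
\[
S(e)\le\big\langle(2N^2\|tG\|^2+2\Xi)/p\big\rangle,\qquad S^*\le\big\langle(1.01N^2\|tG\|^2+2\Xi)/p\big\rangle .
\]
As $N^2/p=cD/\zeta$, $\nu/p=c\tau^2D$ and $M_1\le1$, the first two bounds follow. By part i) of the same lemma, $(\TT e)_n=-m\,\JJ(E_p''+\kappa^2E_p)_n$ for $n\geq1$. Hence
\[
\RR(e)\le\frac{m^2}2\big\langle p^3N^{-4}\|G''+\nu G\|^2\big\rangle=\frac{\omega\zeta}{2c^2}\big\langle p\,\|G''+\nu G\|^2\big\rangle .\qedhere
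\]
\end{proof}

\subsection{Negativity for moderate shear}\label{sec:neg}

\begin{proposition}\label{prop:neg}
If $\zeta\ge1/4$, then $\lambda<0$.
\end{proposition}
\begin{proof}
Suppose that $\gamma\ge D$. Since $D>\mu$, Proposition~\ref{prop:small} gives $\epsilon\le0.77$. As $D>3/2$, we get $m>1.94$, and \eqref{eq:omega} gives $\omega<1.078$ and $\zeta<0.64$. On the other hand, \eqref{eq:var} and Lemma~\ref{lem:test} give
\[
\frac\gamma D\le V(\zeta):=\frac{2cA_c}\zeta+P_c+\frac{\zeta B_c}{2c^2(1-\zeta\tau^2/4)} .
\]
The function $V$ is convex in $\zeta$ and increasing in $\tau$, $A_c$ and $B_c$. We insert the bounds of Lemma~\ref{lem:mom}, with $\tau=0.55$ in Case I and $\tau=2/3$ in Case II. This gives the following upper bounds.
\begin{equation}\label{eq:table}
\begin{array}{cc|c|cc|cc}
\text{Case}&c&[\zeta_1,\zeta_2]&A_c&B_c&V(\zeta_1)&V(\zeta_2)\\\hline
\text{I}&2&[0.25,0.4]&0.0385&11.25&0.994&0.984\\
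\text{I}&3&[0.4,0.64]&0.0408&15.06&0.988&0.976\\
\text{II}&2&[0.25,0.4]&0.0383&10.76&0.987&0.974\\
\text{II}&3&[0.4,0.64]&0.0404&14.62&0.991&0.983
\end{array}
\end{equation}
By convexity, $\gamma<D$ for all $\zeta\in[0.25,0.64]$, a contradiction.
\end{proof}

\subsection{Monotonicity for large shear}\label{sec:mon}

\begin{proposition}\label{prop:mon}
If $\lambda\ge0$, then $\partial_b\lambda>0$.
\end{proposition}
\begin{proof}
Suppose that $\gamma\ge D$ and $\partial_b\gamma\le0$. By Proposition~\ref{prop:neg} we have $\zeta<1/4$. Hence $\kappa^2=\zeta\tau^2\le1/9$ and $\omega\le36/35$. Let $\bar x_k$ denote the averages of $x-\delta$, so that $\bar x_{1/2}=x_1/2$, and put
\[
Q_{\mathrm a}:=\sum_k4k\av{\bar x_k^2/p},\qquad Q:=Q_{\mathrm a}+\Sr(x),\qquad\ell:=\av{x_1/p}.
\]
Define $q,r,s\ge0$ by
\[
Q=\gamma q,\qquad\Sr(y)=\gamma\epsilon^2r^2,\qquad\Sa(y)=\gamma\epsilon^2s^2 .
\]
We derive a lower and an upper bound for $s$ and show that they are incompatible.

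\medskip
\emph{Step 1: the lower bound.} Expanding the squares gives $S(x)+\Pi(x)=\ell+Q$ and $\Pi(y)\le\Sa(y)$. The second formula in \eqref{eq:der} gives $\Pi(x)\le\Pi(y)$. Hence
\begin{equation}\label{eq:lQ}
\ell+Q\le S(x)+S(y)=\gamma .
\end{equation}
Take the test sequence $e$ with $c=8\zeta\le2$. By \eqref{eq:table} we have $A_c\le0.0385$ and $B_c\le11.25$ in both cases, and $P_c\le0.028$. Lemma~\ref{lem:test} and $D\le\gamma$ give
\begin{equation}\label{eq:consts}
S^*\le0.34\,\gamma,\qquad\epsilon^2\RR(e)\le\frac{11.25}{128}\,\gamma\le0.297^2\,\gamma .
\end{equation}

Define $g_n:=(\MM e)_n$ for $n\ge1$ and $g_0:=\frac12(1+b/m)=1-\kappa^2/4$. Then $g-g_0\delta\in\HH+\frac14\delta'$. The value of $g_0$ is chosen so that $\TT g=\MM\TT e$, with the convention $(\TT e)_0=0$. Thus $\RR(g)\le\RR(e)$ by \eqref{eq:jensen}. Furthermore $2ng_n=\phi_{n-1/2}+\phi_{n+1/2}$ and $\phi_{1/2}=\frac12$. Therefore
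\[
S(x,g)=\frac\ell2+2\sum_{k\ge3/2}\av{\phi_k\bar x_k/p}+\Sr(x,g)\le\frac\ell2+\sqrt{QS^*}.
\]
We insert this in \eqref{eq:test} and use \eqref{eq:TR} and \eqref{eq:lQ} to get
\[
g_0\gamma\le\tfrac12(\gamma-Q)+\sqrt{QS^*}+\sqrt{\Sa(y)\RR(e)} .
\]
Since $2g_0-1\ge17/18$, the bounds \eqref{eq:consts} yield
\begin{equation}\label{eq:step1}
\tfrac{17}{18}+q\le2\sqrt{0.34\,q}+0.594\,s .
\end{equation}

\medskip
\emph{Step 2: the upper bound.} Write $K,H,L$ for $K(y),H(y),L(y)$. The first formula in \eqref{eq:der} and \eqref{eq:y1} give
\[
S(y)\le vC(x,y)=\frac vm\gamma+4v\sum_k\av{p\bar x_k\bar y_k}.
\]
By \eqref{eq:ibp}, the Cauchy--Schwarz inequality and \eqref{eq:jensen},
\[
2\sum_k\av{p|\bar x_k\bar y_k|}\le\sqrt{Q_{\mathrm a}}\,\Big(\mu_+\sqrt H+\sqrt{\Sr(y)/2}\Big)+\sqrt{\Sr(x)\Sa(y)} .
\]
Define $\eta\ge0$ by $\rho^2H=\gamma\epsilon^2\eta^2$. Dividing by $\gamma\epsilon^2$, we obtain
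\[
r^2+s^2\le\frac\omega2\tau^2+\omega\sqrt{q\Lambda},\qquad\Lambda:=\Big(\eta+\frac{\tau r}{\sqrt2}\Big)^2+\tau^2s^2 .
\]
We have $\omega\sqrt{q\Lambda}\le\frac23q+0.4\Lambda$ and $\Lambda\le\frac76\eta^2+\frac72\tau^2r^2+\tau^2s^2$. Hence
\begin{equation}\label{eq:rs}
r^2+s^2\le\tfrac{18}{35}\tau^2+\tfrac23q+\tfrac7{15}\eta^2+1.4\,\tau^2r^2+0.4\,\tau^2s^2 .
\end{equation}

It remains to bound $\eta$. Write $K=\gamma\epsilon^2D\hat K$ and $L=\gamma\epsilon^2\hat L/D$. By \eqref{eq:xy},
\[
mL-2vK=T(y,y)=S(x,y)\le\sqrt{\gamma S(y)} .
\]
In the new variables, this inequality and \eqref{eq:KH} read
\[
\hat L\le\zeta\hat K+\sqrt{r^2+s^2},\qquad\hat K\le s\Big(\frac\eta{\sqrt2}+\tau r\Big),\qquad\eta^2\le\rho^2\sqrt{\hat K\hat L}.
\]
Using $\zeta\le\frac14$ and $\frac12\sqrt{r^2+s^2}\le\frac38+\frac16(r^2+s^2)$, we get
\[
\eta^2\le\frac{\rho^2}2(\hat K+\hat L)\le\frac{5}{8\sqrt2}\rho^2s\eta+\frac58\rho^2\tau rs+\frac38\rho^2+\frac16\rho^2(r^2+s^2).
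\]
The first term on the right is at most $\frac29\eta^2+0.22\rho^4s^2$. By \eqref{eq:polygon}, $\rho^2\tau\le\frac4{27}\,1.43^3<0.44$. We absorb $\frac29\eta^2$, multiply by $0.6$ and use $0.165\,rs\le0.275\,r^2+0.025\,s^2$. The result is
\[
\tfrac7{15}\eta^2\le0.225\rho^2+0.375\,r^2+\big(0.132\rho^4+0.1\rho^2+0.025\big)s^2 .
\]
Insert this in \eqref{eq:rs}. The terms in $r^2$ can be dropped, because $1.4\tau^2+0.375<1$. We are left with
\[
s^2\le\big(\tfrac{18}{35}\tau^2+0.225\rho^2\big)+\tfrac23q+\big(0.4\tau^2+0.132\rho^4+0.1\rho^2+0.025\big)s^2 .
\]
Both brackets are convex and increasing in $(\rho,\tau)$. By \eqref{eq:polygon}, it suffices to evaluate them at $(1,0.43)$ and $(0.764,2/3)$. There the first is at most $0.321$ and $0.36$ respectively, and the second is at most $0.331$ and $0.307$. Thus $\frac23s^2\le0.36+\frac23q$, that is,
\begin{equation}\label{eq:step2}
s^2\le0.54+q .
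\end{equation}

\medskip
\emph{Step 3: the contradiction.} By \eqref{eq:step2},
\[
0.594\,s\le0.27s^2+0.3267\le0.4725+0.27q .
\]
Then \eqref{eq:step1} gives $0.47+0.73\,q\le2\sqrt{0.34\,q}$. This is impossible, since $0.47\cdot0.73>0.34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $\mu$. If $m\le2D$, then $\zeta\ge\epsilon^2\ge1/4$, and $\lambda<0$ by Proposition~\ref{prop:neg}. This includes $b=0$. By \eqref{eq:Bax}, $\lambda>0$ for large $b$. Hence $b\mapsto\lambda$ has a smallest positive zero $b_c(\mu)$, and this zero satisfies \eqref{eq:lower}.

By Proposition~\ref{prop:mon}, $\partial_b\lambda>0$ at $b_c(\mu)$. If there were a next zero, then $\partial_b\lambda\le0$ would hold there, contradicting the same proposition. So $\lambda>0$, and therefore $\partial_b\lambda>0$, for all $b>b_c(\mu)$. Analyticity of $b_c$ follows from Proposition~\ref{prop:der} and the implicit function theorem. The symmetries at the start of Section~\ref{sec:2} give the statement for general parameters.
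\end{proof}

\appendix
\section{Numerical constants}\label{app}

This appendix contains the computations used in Proposition~\ref{prop:small}, in \eqref{eq:polygon} and in Lemma~\ref{lem:test}.

\medskip\noindent
\emph{The number $z_0$.} Let $I_j:=\int_0^\infty t^{2j}e^{-t^4/2}\dd t$. Then $I_{j+2}=(j+\frac12)I_j$ and $I_1/I_0=\sqrt2\,\Gamma(\frac34)/\Gamma(\frac14)=0.4779\ldots$. Expanding in $z$ gives
\[
\int_0^\infty(z-t^2)e^{zt^2-t^4/2}\,\dd t=-I_1+\frac12\sum_{j\ge1}\frac{z^j}{j!}I_{j-1}.
\]
This is negative at $z=0$. At $z=0.77$ the terms with $j\le4$ already contribute more than $0.48\,I_0$, so it is positive. Hence there is a zero $z_0\in(0,0.77)$.

\medskip\noindent
\emph{The function $D$.} The function $h$ in \eqref{eq:D} is convex on $\R$ \cite{Sam}, so $D$ lies above its tangents. From $D'=1-2h(\mu+h)$ we obtain, to four decimal places,
\[
\begin{array}{c|ccc}
\mu&0.5&0.6&1.82\\\hline
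D&1.5183&1.5183&1.9777\\
D'&-0.0276&0.0274&0.7005
\end{array}
\]
The first two tangents give $D>3/2$ on $\R$. The third gives $D\ge0.7(1+\mu)$ for $\mu\ge0$.

\medskip\noindent
\emph{The profiles.} On $[0,1]$ we have $G_0=1-\frac53t+\frac53t^4-t^5$, and $G=G_0+\nu G_1$ satisfies
\[
G''+\nu G=20t^2(1-t)+\nu\big(\tfrac43t-2t^2+\tfrac53t^4-t^5\big)+\tfrac16\nu^2\,t(1-t)^3 .
\]
Integrating these polynomials gives
\begin{gather*}
\|tG\|^2=0.034271\ldots+0.001996\ldots\nu+\frac{\nu^2}{30240},\\
\|G''+\nu G\|^2=\frac{20}3+\frac{83}{63}\nu+0.15621\ldots\nu^2+\frac{47}{3780}\nu^3+\frac{\nu^4}{2016},\\
\|tG_0'\|^2=\frac{10}{27},\qquad\|tG_1'\|^2=\frac1{2520},\qquad\|G_1\|^2=\frac1{2016}.
\end{gather*}
These imply \eqref{eq:i1}, \eqref{eq:i2} and \eqref{eq:i3}.

\begin{thebibliography}{99}
\bibitem{APW} L.~Arnold, G.~Papanicolaou and V.~Wihstutz. Asymptotic analysis of the Lyapunov exponent and rotation number of the random oscillator and applications. \emph{SIAM J. Appl. Math.} 46 (1986).
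\bibitem{Bax} P.~H.~Baxendale. Lyapunov exponents and shear-induced chaos for a Hopf bifurcation with additive noise. \emph{Probab. Theory Related Fields} (2024). Numbering as in arXiv:2312.03962.
\bibitem{BBP} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith. A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations. \emph{Invent. Math.} 227 (2022).
\bibitem{BCLR} M.~Breden, H.~Chu, J.~S.~W.~Lamb and M.~Rasmussen. Rigorous enclosure of Lyapunov exponents of stochastic flows. arXiv:2411.07064.
\bibitem{CE} D.~Chemnitz and M.~Engel. Positive Lyapunov exponent in the Hopf normal form with additive noise. \emph{Comm. Math. Phys.} 402 (2023). arXiv:2212.06547.
\bibitem{CLTT} A.~Comtet, J.~M.~Luck, C.~Texier and Y.~Tourigny. The Lyapunov exponent of products of random $2\times2$ matrices close to the identity. \emph{J. Stat. Phys.} 150 (2013).
\bibitem{DNR} R.~E.~L.~DeVille, N.~Sri Namachchivaya and Z.~Rapti. Stability of a stochastic two-dimensional non-Hamiltonian system. \emph{SIAM J. Appl. Math.} 71 (2011).
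\bibitem{DELR} T.~S.~Doan, M.~Engel, J.~S.~W.~Lamb and M.~Rasmussen. Hopf bifurcation with additive noise. \emph{Nonlinearity} 31 (2018).
\bibitem{ELR} M.~Engel, J.~S.~W.~Lamb and M.~Rasmussen. Bifurcation analysis of a stochastically driven limit cycle. \emph{Comm. Math. Phys.} 365 (2019).
\bibitem{FP} A.~Fannjiang and G.~Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.} 54 (1994).
\bibitem{LZ} Z.~Lian and J.~Zhang. Uniqueness of SRB measures for stochastic differential equations. arXiv:2611.01725.
\bibitem{LY} K.~K.~Lin and L.-S.~Young. Shear-induced chaos. \emph{Nonlinearity} 21 (2008).
\bibitem{Sam} M.~R.~Sampford. Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.} 24 (1953).
\bibitem{WY} Q.~Wang and L.-S.~Young. Strange attractors in periodically-kicked limit cycles and Hopf bifurcations. \emph{Comm. Math. Phys.} 240 (2003).
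\bibitem{Wat} G.~N.~Watson. \emph{A Treatise on the Theory of Bessel Functions}. Second edition, Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
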